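\documentclass[11pt]{article}

\title{Longer cycles in locally expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich proved that a graph in which every set of between $k/2$ and $k$ vertices has at least $t$ external neighbors contains a cycle of length at least $t+1$. We improve this to $t+\min\{t,k\}/2$, and to the optimal $t+k$ when $t\ge 4k$. For bipartite graphs we obtain the optimal bound $2t$. For general graphs we come arbitrarily close to $2t$ when the assumption is made for a wider range of sizes.
\end{abstract}

\section{Introduction and main results}
This paper is about the length of the longest cycle that is forced by the expansion of vertex sets of moderate size. For a graph $G=(V,E)$ and a set $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$. The graph is a {\em $(k,\alpha)$-expander} if $|N(W)|\ge\alpha|W|$ whenever $|W|\le k$.

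Two results are basic here. Brandt, Broersma, Diestel and Kriesell \cite{BBDK06} used P\'osa's rotations \cite{Pos76} to show that for $\alpha\ge2$ every $(k,\alpha)$-expander has a cycle of length at least $(\alpha+1)k$. Krivelevich \cite{Kri19} considered, for integers $k\ge1$ and $t\ge2$, the condition
\begin{equation}\label{cond}
|V|>k,\qquad\mbox{and}\qquad |N(W)|\ge t\quad\mbox{for all $W\subseteq V$ with }\frac k2\le|W|\le k\,.
\end{equation}
He proved by Depth First Search that (\ref{cond}) forces a cycle of length at least $t+1$. In particular, for every $\alpha>0$ a $(k,\alpha)$-expander has a cycle of length at least $\alpha k/2$.

Krivelevich's theorem has become a standard tool, see for example \cite{HHKLLW22,Ana26}, and as far as we know the bound $t+1$ has not been improved. Later work went in other directions. Friedman and Krivelevich \cite{FK21} studied the set of all cycle lengths of an expander. Anastos \cite{Ana26} observed that for the bound $t+1$ in a connected graph it is enough to test almost connected sets $W$. Ma and Zhao \cite{MZ26} found cycles of linear length, with an unspecified constant, under a global condition weaker than expansion.

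The complete graph $K_{t+k}$ satisfies (\ref{cond}), and so does the complete bipartite graph $K_{t,n}$ with $n\ge\max\{k,t\}$. Thus no bound can exceed $\min\{2t,t+k\}$, and for $t\le k$ the known bounds are about a factor of two apart. Our first result narrows this gap.

\begin{thm}\label{th1}
Let $k\ge1$, $t\ge2$ be integers, and let $G$ satisfy {\rm(\ref{cond})}. Then $G$ contains a cycle of length at least
$$
t+\min\left\{\left\lceil\frac t2\right\rceil,\ \left\lfloor\frac k2\right\rfloor+1\right\}.
$$
If $t\ge4k$, then $G$ contains a cycle of length at least $t+k$.
\end{thm}

So under exactly the assumption of \cite{Kri19} we get $3t/2$ for all $t\le k$. For all $k$ and $t$ the bound is at least three quarters of the best possible one, and for $t\ge4k$ it is optimal.

The value $2t$ is familiar from Dirac's theorem \cite{Dir52} that a $t$-connected graph on $n$ vertices has a cycle of length at least $\min\{2t,n\}$. Our second result shows that $2$ is also the correct constant for local expansion, provided the range of expanding sizes is wide enough.

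\begin{thm}\label{th2}
Let $m,r\ge1$ and $t\ge2$ be integers. Let $G$ be a graph on more than $m$ vertices such that
$$
|N(W)|\ge t\quad\mbox{for all $W\subseteq V$ with }\ m\le|W|\le2(r+1)m+2t\,.
$$
Then $G$ contains a cycle of length at least $2t-1-(2/3)^r(t-1)$.
\end{thm}

Thus, for large $k\ge4t$, replacing $k/2$ in (\ref{cond}) by $k/C$ with $C=O(\log(1/\epsilon))$ gives a cycle of length at least $(2-\epsilon)t-1$. If $r\ge\log_{3/2}t$, the theorem gives $2t-1$, and $K_{t,n}$ with large $n$ shows that this is within one of the truth.

For bipartite graphs the original range of sizes suffices, and we have the exact answer.

\begin{thm}\label{th3}
Let $k\ge1$, $t\ge2$ be integers. Every bipartite graph satisfying {\rm(\ref{cond})} contains a cycle of length at least $2t$.
\end{thm}

This is optimal for all $k$ and $t$, again because of $K_{t,n}$.

We turn to $(k,\alpha)$-expanders. It is pointed out in \cite{Kri19} that the argument of \cite{BBDK06} fails as soon as $\alpha$ drops below $2$. We show that the conclusion deteriorates only gradually.

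\begin{thm}\label{th4}
For $0<\alpha\le2$ put
$$
\gamma=\min\left\{\frac\alpha2,\ \frac1{3-\alpha}\right\},\qquad \beta=\frac{2(\alpha+1)(\alpha+\gamma)}{\alpha+4}\,.
$$
If $\beta k>3$, then every non-empty $(k,\alpha)$-expander contains a cycle of length at least $\beta k-1$.
\end{thm}

We always have $\beta>3\alpha/4$. Also $\beta=6/5$ for $\alpha=1$, $\beta>2.97$ for $\alpha=1.99$, and $\beta=3$ for $\alpha=2$, where the coefficient matches that of \cite{BBDK06} and is optimal. Some loss against $(\alpha+1)k$ is unavoidable: a clique on $\lceil3k/2\rceil$ vertices with one pendant edge at each vertex is a $(k,1)$-expander.

Our results point to the following statement, which we have not been able to prove in full.

\begin{conjecture}
There is a constant $C$ such that every graph satisfying {\rm(\ref{cond})} contains a cycle of length at least $\min\{2t,t+k\}-C$.
\end{conjecture}

The constant cannot be dropped. For odd $k\ge3$, a triangle with $(k-1)/2$ pendant edges at each vertex satisfies (\ref{cond}) with $t=2$.

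The proofs combine the two earlier approaches. From \cite{Pos76,BBDK06} we take rotations and the way of closing a rotated path into a cycle. From \cite{Kri19} we take the idea of going as deep as possible while a large set remains ahead, and then assembling a set of the right size from small pieces. The proof of Theorem \ref{th2} also uses successors of neighbors, as in Chv\'atal and Erd\H{o}s \cite{CE72}, and Proposition \ref{posa}(c) is in the spirit of Woodall's hopping lemma \cite{Woo73}. The gain comes from finding a set $W$ such that the cycle accounts for $N(W)$ and also for many vertices of $W$ itself.

Section \ref{sect2} sets up the tools. Theorems \ref{th1}--\ref{th4} are then proved in Sections \ref{sect3}--\ref{sect6}, one in each.

\medskip

\noindent{\bf Notation.} We write $N[W]=W\cup N(W)$. A path $P=v_1\ldots v_\ell$ is directed from its {\em start} $v_1$ to its {\em end} $v_\ell$, and $|P|=\ell$ is its number of vertices. The {\em $P$-neighbors} of a vertex of $P$ are its at most two neighbors along $P$.

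\section{Tools}\label{sect2}

\noindent{\bf Extensions, rotations and retractions.} We use three operations on a path $P=v_1\ldots v_\ell$. None of them changes the start.
\begin{itemize}
\item An {\em extension} appends a neighbor $u\notin V(P)$ of $v_\ell$. The result is denoted by $Pu$.
\item If $v_iv_\ell$ is an edge and $i\le\ell-2$, the {\em rotation} with {\em pivot} $v_i$ produces the path $v_1\ldots v_iv_\ell v_{\ell-1}\ldots v_{i+1}$.
\item A {\em retraction} deletes $v_\ell$.
\end{itemize}
A sequence of operations applied to $P$, possibly empty, is {\em admissible} if it never produces a path shorter than $P$. We consider the following sets of ends of paths obtained from $P$:
\begin{itemize}
\item $A^*(P)$, where all admissible sequences are allowed;
\item $A(P)$, where only sequences without retractions are allowed;
\item $A^\circ(P)$, where we allow the admissible sequences that rotate only paths longer than $P$.
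\end{itemize}
In the last case we also let $D^\circ(P)\subseteq A^\circ(P)$ be the set of ends of those paths that are longer than $P$. All paths obtained in this case lie in $V(P)\cup D^\circ(P)$.

The first part of (b) below is a form of P\'osa's lemma.

\begin{prop}\label{posa}
Let $P$ be a path, and let $A$ be one of $A^*(P)$, $A(P)$, $A^\circ(P)$. Put $D=A$ in the first two cases and $D=D^\circ(P)$ in the third.
\begin{enumerate}
\item[(a)] $N(A)\subseteq V(P)$.
\item[(b)] Every vertex of $N(D)\setminus A$ has a $P$-neighbor in $D$.
\item[(c)] Let $w\in A\cap V(P)$. Suppose that either $A=A^\circ(P)$, or $A=A^*(P)$ and $G$ is bipartite with $w$ and the end of $P$ on different sides. Then at most one $P$-neighbor of $w$ lies outside $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider only the sequences allowed in the definition of $A$. A vertex outside $A$ is never appended or deleted. A vertex of $N(A)$ lies on every path whose end is adjacent to it, since otherwise an extension would put it in $A$. This proves (a).

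For (b), let $y\in N(D)\setminus A$ be adjacent to the end of a path $P'$ obtained from $P$, where $|P'|>|P|$ in the third case. The successor of $y$ on $P'$ is either the end of $P'$ or becomes the end after a rotation with pivot $y$. So it belongs to $D$. Now every edge deleted by an allowed operation has an endpoint in $D$, namely the new end for a rotation and the old end for a retraction. If no $P$-neighbor of $y$ were in $D$, all edges of $P$ at $y$ would survive. Then $y$ would have the same neighbors along $P'$ as along $P$, a contradiction.

For (c), suppose $w$ has two $P$-neighbors $y,y'\notin A$, and consider a sequence up to the first operation that makes $w$ the end. Each operation deletes at most one edge, and that edge contains the new end. Hence $wy$ and $wy'$ survive until this operation. It must be a rotation, because $y$ and $y'$ cannot be deleted, and afterwards the predecessor of $w$ is $y$ or $y'$. The resulting path is longer than $P$, by definition if $A=A^\circ(P)$ and by parity in the bipartite case. So we may retract it, which puts $y$ or $y'$ in $A$, a contradiction.
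\end{proof}

\medskip

\noindent{\bf Closing a cycle.} Let $A$ be $A(P)$ or $A^*(P)$. Let $y_0$ be the first vertex of $P$ in $N[A]$, and let $Q$ be the vertex set of the part of $P$ from $y_0$ to the end. We call $Q$ the {\em tail} of $P$ for $A$. By definition $N[A]\cap V(P)\subseteq Q$.

\begin{prop}\label{close}
If $|Q|\ge2$, then $y_0\in N(A)$. If in addition $y_0$ is adjacent to the end of a path $P'$ obtained from $P$ by an allowed sequence, then $G$ has a cycle of length $|Q|+|P'|-|P|$, provided this number is at least $3$. In particular, if $|Q|\ge3$, then $G$ has a cycle of length at least $|Q|$.
\end{prop}

\begin{proof}
As $|P|\ge2$, the start of $P$ is not in $A$. If $y_0$ is not the start, its predecessor is outside $N[A]$. In both cases $y_0\notin A$, so $y_0\in N(A)$. No vertex of the initial segment of $P$ up to $y_0$ is ever an end, and no vertex before $y_0$ is ever a pivot. Hence $P'$ begins with the same segment. The part of $P'$ from $y_0$ to its end has $|Q|+|P'|-|P|$ vertices, and its endpoints are adjacent.
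\end{proof}

\medskip

\noindent{\bf Branches.} Let $m>0$, and suppose that $G$ has a component with at least $m$ vertices. For a one-vertex path $P$ in this component, $A(P)$ is the whole component. So we can fix a longest path $P$ with $|A(P)|\ge m$. Let $Q$ be its tail for $A(P)$.

Let $R\subseteq Q$ be the set of ends of the paths obtained from $P$ by rotations alone, including $P$. If $P'$ is such a path, with end $x$, and $P'u$ is an extension of it, we call $A(P'u)$ a {\em branch at $x$}. Write $Y_x$ for the union of all branches at $x$, and $Y=\bigcup_{x\in R}Y_x$. Then $A(P)=R\cup Y$, and every branch has fewer than $m$ vertices by the choice of $P$.

\begin{prop}\label{branch}
Let $S$ be a union of branches at vertices of a set $X\subseteq R$.
\begin{enumerate}
\item[(a)] If $X'\subseteq R$ and $Y_x\subseteq S$ for all $x\in X'$, then $N(S\cup X')\subseteq Q$.
\item[(b)] $|N(S)|\le2|S\cap Q|+\min\{|X\setminus S|,\,|S\setminus Q|\}$.
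\end{enumerate}
\end{prop}

\begin{proof}
Write $S=B_1\cup\dots\cup B_j$, where $B_i=A(P_iu_i)$, the path $P_i$ ends at $x_i\in X$, and $V(P_i)=V(P)$. Since $u_i\in B_i$, Proposition \ref{posa}(a) gives $N(B_i)\subseteq V(P)$. Every neighbor of $x\in R$ outside $P$ belongs to $Y_x$. So $N(S\cup X')\subseteq V(P)\cap N[A(P)]\subseteq Q$, which is (a).

For $y\in N(S)$ take the least $i$ with $y\in N(B_i)$. By Proposition \ref{posa}(b), $y$ has a $P_iu_i$-neighbor $w(y)\in B_i$. This vertex lies in no earlier branch, by the minimality of $i$. Thus $w(y)$ determines $i$, and a vertex is chosen as $w(y)$ only by its neighbors along a single path. In particular, at most $2|S\cap Q|$ vertices $y$ have $w(y)\in Q$. If $w(y)\notin Q$, then $w(y)=u_i$ and $y=x_i$. Such vertices $y$ belong to $X\setminus S$ and choose distinct vertices of $S\setminus Q$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect3}
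Put $h=\lceil k/2\rceil-1$, and call a set {\em small} if it has at most $h$ vertices, that is, fewer than $k/2$. If a union of small sets is not small, then adding them one at a time yields a subunion of size between $k/2$ and $k$. By (\ref{cond}), it follows that $G$ has a component that is not small.

Take $P,Q,R,Y_x,Y$ as in the definition of branches, with $m=k/2$, and write $A=A(P)$. All branches are small. By (\ref{cond}),
\begin{equation}\label{count}
\frac k2\le|W|\le k\ \mbox{ and }\ N(W)\subseteq Q\qquad\mbox{imply}\qquad|Q|\ge t+|W\cap Q|\,.
\end{equation}
By Proposition \ref{close}, it is enough to prove the required lower bound for $|Q|$. In each of the first three cases below we obtain a cycle of length at least $t+\lceil t/2\rceil$, which suffices for both assertions.

\medskip

\noindent{\bf Case 1: $|A|\le k$.} By Proposition \ref{posa} we have $N(A)\subseteq Q$ and $t\le|N(A)|\le2|A\cap Q|$. Apply (\ref{count}) to $W=A$.

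\medskip

\noindent{\bf Case 2: some $Y_x$ is not small.} Take a union $S$ of branches at $x$ with $k/2\le|S|\le k$, and put $s=|S\cap Q|$. Proposition \ref{branch} gives $N(S)\subseteq Q$ and $t\le2s+1$, so $s+1\ge\lceil t/2\rceil$. Also $|Q|\ge t+s\ge2$, and hence $y_0\notin S$ by Proposition \ref{close}.

If $y_0\notin N(S)$, then $|Q|\ge t+s+1$. Otherwise $y_0$ is adjacent to the end of a path longer than $P$, and Proposition \ref{close} gives a cycle of length at least $|Q|+1\ge t+s+1$.

\medskip

\noindent{\bf Case 3: every $Y_x$ is small, but $Y$ is not.} Let $X\subseteq R$ be minimal such that $S=\bigcup_{x\in X}Y_x$ is not small. Put $j=|X|\ge2$ and $d=|S|-h\ge1$. By minimality, each $Y_x$ with $x\in X$ has at least $d$ vertices that lie in none of the others. Any $j-1$ of these sets have a small union, so $(j-1)d\le h$. Therefore
$$
|S|+j-1=h+d+(j-1)\le h+(j-1)d+1\le2h+1\le k\,.
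$$
Choose $X'\subseteq X\setminus S$ of size $\lceil|X\setminus S|/2\rceil\le j-1$, and let $W=S\cup X'$. Both $S$ and $W$ have size between $k/2$ and $k$. By Proposition \ref{branch}, $N(W)\subseteq Q$ and
$$
t\le|N(S)|\le2|S\cap Q|+|X\setminus S|\le2|W\cap Q|\,.
$$
Now apply (\ref{count}).

\medskip

\noindent{\bf Case 4: $|A|>k$ and $Y$ is small.} Add vertices of $R$ to $Y$ to get a set $W$ of size $k$. Then $N(W)\subseteq Q$ by Proposition \ref{branch}(a), and $|W\cap Q|\ge k-h=\lfloor k/2\rfloor+1$. By (\ref{count}), this completes the proof of the first assertion.

Suppose now that $t\ge4k$. Put $s=|Y\cap Q|$, $e=|Y\setminus Q|$ and $R_0=R\setminus N[Y]$. Every vertex of $N(A)\setminus N(Y)$ has a $P$-neighbor in $A\setminus Y$, and $A\setminus Y\subseteq R_0\cup N(Y)$. Using also $|N(Y)|\le2s+e$, we get
$$
|N[A]|\le|Y|+3|N(Y)|+3|R_0|\le7s+4e+3|R_0|\,.
$$
On the other hand, $A$ contains a set of size $k$, so $|N[A]|\ge k+t\ge5k$. As $4(s+e)<2k$, it follows that $|R_0|>k-s$.

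Choose $W\subseteq R_0$ of size $k-s\ge k/2$. No vertex of $R_0$ has a neighbor in $Y$, and so none has a neighbor outside $P$. Thus $W$, $N(W)$ and $Y\cap Q$ are disjoint subsets of $Q$, and $|Q|\ge(k-s)+t+s=t+k$. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}\label{sect4}
The constant $3/2$ arises because one vertex of a branch can serve two of its neighbors, one on each side. We now give each neighbor a vertex of its own. On an initial segment of the path, which we freeze, this will be its successor. Elsewhere we use Proposition \ref{posa}(c).

\medskip

\noindent{\bf Choosing the path.} For a path $P$ and $1\le i\le|P|$, let ${\cal F}_i(P)$ be the family of paths obtained from $P$ by admissible sequences with no pivot among the first $i-1$ vertices. All these paths share their first $i$ vertices with $P$. Let $D_i(P)$ be the set of ends of those paths in ${\cal F}_i(P)$ that are longer than $P$.

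The graph has a component with more than $m$ vertices. Otherwise some union of components would have size between $m$ and $2m$ and no neighbors. So $|D_1(P)|\ge m$ for some one-vertex path $P$. Choose $P=v_1\ldots v_\ell$ and $i$ with $|D_i(P)|\ge m$, maximizing first $\ell$ and then $i$. Put $I=\{v_1,\dots,v_i\}$.

Let $Q$ be the tail of $P$ for $A^*(P)$. By Proposition \ref{close} we may assume that $|Q|<2t$, and it is enough to show that
\begin{equation}\label{goal}
|Q|\ge t+\bigl(1-(2/3)^r\bigr)(t-1)\,.
\end{equation}

\noindent{\bf The initial set.} We claim that there are sets $S\subseteq W_0\subseteq A^*(P)\setminus I$ with the following properties.
\begin{enumerate}
\item[(i)] $m\le|S|<2m$.
\item[(ii)] $W_0\subseteq V(P)\cup S$ and $N(W_0)\subseteq V(P)$.
\item[(iii)] There is an injection from $N(S)\setminus(W_0\cup I)$ to $S\cap V(P)$.
\item[(iv)] Every vertex of $S$ is the end of a path in ${\cal F}_i(P)$ that is longer than $P$ and lies in $V(P)\cup S$.
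\end{enumerate}

If $i=\ell$, then $D_i(P)$ is the union of the components of $G-V(P)$ adjacent to $v_\ell$. Each of them has at most $m$ vertices, since $|D_1(Pu)|<m$ for every extension $Pu$. Let $S=W_0$ be a union of such components satisfying (i). The other properties are immediate.

Let $i<\ell$. The {\em trunk} of a path in ${\cal F}_i(P)$ is its initial segment with $\ell$ vertices, which also belongs to ${\cal F}_i(P)$. For a trunk $T$, let $A_T$ and $D_T$ be the sets $A^\circ(T-I)$ and $D^\circ(T-I)$ computed in the graph $G-I$. Then $D_T\subseteq D_{i+1}(T)$, so $|D_T|<m$ by the maximality of $i$. A path with trunk $T$ has all its further vertices in $D_T$. Hence the union of the sets $D_T$ is $D_i(P)$.

The trunks can be listed as $T_1=P,T_2,\dots$ so that
\begin{equation}\label{order}
V(T_j)\subseteq V(P)\cup D_{T_1}\cup\dots\cup D_{T_{j-1}}\,.
\end{equation}
Indeed, suppose that $j-1$ trunks have been listed and some trunk has not. Follow a sequence leading to it, up to the first path whose trunk is unlisted. Extensions and retractions do not change the trunk. So this path is a rotation of a path with a listed trunk, and its vertices lie in the right hand side of (\ref{order}). Take its trunk as $T_j$.

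Let $p$ be the least index for which $S=D_{T_1}\cup\dots\cup D_{T_p}$ has at least $m$ vertices, and let $W_0=A_{T_1}\cup\dots\cup A_{T_p}$. Property (i) is clear. Properties (ii) and (iv) follow from (\ref{order}) and Proposition \ref{posa}(a).

For (iii), let $z\in N(S)\setminus(W_0\cup I)$, and take the least $j$ with $z\in N(D_{T_j})$. By Proposition \ref{posa}(b), $z$ has a neighbor $w\in D_{T_j}$ along $T_j-I$. The vertex $w$ lies in no earlier set $D_{T_{j'}}$. So it determines $j$, and it lies on $P$ by (\ref{order}). By Proposition \ref{posa}(c) it then determines $z$. This proves the claim.

\medskip

\noindent{\bf Absorbing the successors.} Let $y=v_j\in N(S)$ with $j<i$. By (iv), $y$ is adjacent to the end of a path in ${\cal F}_i(P)$ that is longer than $P$ and lies in $V(P)\cup S$. Rotate this path with pivot $y$, and call the result $P^y$. It ends at $v_{j+1}$, and it contains all edges of $v_1\ldots v_i$ except $v_jv_{j+1}$. Put $A^y=A^\circ(P^y)$ and $D^y=D^\circ(P^y)$. Then $|D^y|<m$ by the maximality of $\ell$, and
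$$
v_{j+1}\in A^y\subseteq A^*(P),\qquad A^y\subseteq V(P)\cup S\cup D^y,\qquad N(A^y)\subseteq V(P)\cup S\,.
$$

Start with $W=W_0$. As long as there is a vertex $y=v_j\in N(S)$ with $j<i$ and $v_{j+1}\notin W$, {\em process} it by adding $A^y$ to $W$. Throughout we have $W\subseteq A^*(P)$ and $N(W)\subseteq V(P)$. Each step adds at least one vertex of $P$, and fewer than $m$ vertices outside $P$.

Group the steps into rounds, ending a round as soon as it has added at least $m$ vertices outside $P$. Stop after $r$ rounds, or earlier if there is nothing left to process. The final set satisfies $m\le|W|\le2m+2rm+|Q|$, so the assumption of the theorem applies to it. Therefore
\begin{equation}\label{final}
|Q|\ge t+|W\cap V(P)|\,.
\end{equation}

Suppose first that nothing is left to process. Map the vertices of $N(S)\cap(I\setminus\{v_i\})$ to their successors on $P$, the vertices of $N(S)\cap W_0$ to themselves, and the vertices of $N(S)\setminus(W_0\cup I)$ as in (iii). The three images lie in the disjoint sets $I$, $W_0\setminus S$ and $S$, and all lie in $W\cap V(P)$. Hence $|W\cap V(P)|\ge|N(S)|-1\ge t-1$, and (\ref{goal}) follows from (\ref{final}).

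\medskip

\noindent{\bf Counting over the rounds.} Suppose now that $r$ rounds are completed. Let $W_a$ be the set $W$ after round $a$, and put $u_a=|W_a\cap V(P)|$. We claim that
\begin{equation}\label{rec}
t-1\le u_a+2(u_a-u_{a-1})\qquad\mbox{for }1\le a\le r\,.
\end{equation}

Let $X$ be the set of vertices outside $P$ added in round $a$. Then $m\le|X|<2m$, so $|N(X)|\ge t$. Since $N(W_{a-1})$ and $N(W_a)$ are contained in $V(P)$, we have $N(X)\subseteq V(P)\setminus W_{a-1}$. Thus at most $u_a-u_{a-1}$ vertices of $N(X)$ belong to $W_a$. Also, at most $u_a-u_{a-1}$ vertices are processed in round $a$. Remove from $N(X)$ the vertices of these two kinds and the vertex $v_i$, and call the remaining set $Z$. To prove (\ref{rec}) it suffices to inject $Z$ into $W_a\cap V(P)$.

The vertices of $Z$ in $N(S)\setminus I$ are mapped into $S\cap V(P)$ by (iii). Let $z$ be any other vertex of $Z$. It has a neighbor in $X$, so $z\in N(D^y)\setminus A^y$ for some $y$ processed in round $a$. Take the first such $y$, and map $z$ to a $P^y$-neighbor $w\in D^y$, which exists by Proposition \ref{posa}(b).

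We check that $w\in V(P)\setminus S$. If $z\in I$, then $z\ne y,v_i$, so the $P^y$-neighbors of $z$ lie in $I$. If $z\notin I$, then $z\notin N[S]$, so $w\in V(P^y)\setminus S\subseteq V(P)\setminus S$.

Finally, $y$ is the first vertex of the round with $w\in D^y$. So $w$ determines $y$, and then it determines $z$ by Proposition \ref{posa}(c). This proves (\ref{rec}).

Inequality (\ref{rec}) says that $t-1-u_a\le\frac23(t-1-u_{a-1})$. Hence $u_r\ge(1-(2/3)^r)(t-1)$, and (\ref{goal}) follows from (\ref{final}). \hfill$\Box$

\medskip

\noindent{\bf Remark.} The wider range of sizes is needed to accommodate the $r$ rounds, each of which has to supply an expanding set of its own. This is why the argument does not settle the Conjecture.

\section{Proof of Theorem \ref{th3}}\label{sect5}
As in Section \ref{sect3}, a set is {\em small} if it has fewer than $k/2$ vertices, and $G$ has a component that is not small. Fix a longest path $P$ such that $A=A^*(P)$ is not small, and let $Q$ be its tail for $A$. Let $V_1,V_2$ be the sides of $G$, with the end of $P$ in $V_1$, and put $Q_i=Q\cap V_i$. Then $|Q_1|-1\le|Q_2|\le|Q_1|$.

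It suffices to prove that $|Q_1|\ge t$. Indeed, Proposition \ref{close} then gives a cycle of length at least $2t-1$, and all cycles in $G$ are even.

A {\em level path} is a path with $|P|$ vertices obtained from $P$ by an admissible sequence. Its end lies in $V_1$. List all extensions of level paths as $P_1u_1,\dots,P_pu_p$, in non-decreasing order of the number of operations needed to obtain $P_i$ from $P$. Put $B_i=A^*(P_iu_i)\subseteq A$ and $S_i=B_1\cup\dots\cup B_i$, with $S_0=\emptyset$. Every $B_i$ is small by the choice of $P$.

In an admissible sequence, the end of a path longer than $P$ belongs to a set $B_j$ for which $P_j$ is the last level path before it. Every appended or deleted vertex is such an end. Considering a shortest sequence leading to $P_i$, we get
\begin{equation}\label{same}
V(P_i)\setminus S_{i-1}=V(P)\setminus S_{i-1}\,.
\end{equation}
In the same way, every level path has the same vertices as $P$ outside $S_p$.

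We claim that each $S=S_j$ satisfies $N(S)\subseteq Q$ and
\begin{equation}\label{sides}
|N(S)\cap V_2|\le|S\cap Q_1|,\qquad|N(S)\cap V_1|\le2|S\cap Q_2|+|S\setminus Q|\,.
\end{equation}
Let $y\in N(S)$, and take the least $i$ with $y\in N(B_i)$. By Proposition \ref{posa}, $y$ lies on $P_i$ and has a $P_iu_i$-neighbor $w\in B_i$. By (\ref{same}), $y\in Q$. As before, $w\notin S_{i-1}$, so $w$ determines $i$. By (\ref{same}) again, $w\in Q$ if $w\ne u_i$, while $w\notin Q$ if $w=u_i$.

If $y\in V_2$, then $w\in V_1$ and $u_i\in V_2$ are on different sides. So $w\in S\cap Q_1$, and $w$ determines $y$ by Proposition \ref{posa}(c). This gives the first inequality. The second holds because a vertex of $S\cap Q_2$ is chosen at most twice, and a vertex outside $Q$ at most once.

If $S_p$ is not small, then some $S=S_j$ has size between $k/2$ and $k$. By (\ref{sides}),
$$
t\le|N(S)|\le|Q_1\setminus S|+|S\cap Q_1|=|Q_1|\,,
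$$
and we are done.

So assume that $S=S_p$ is small, and let $R=A\setminus S$. The vertices of $R$ are ends of level paths. Hence $R\subseteq Q_1$, and all their neighbors lie in $S\cup Q_2$. Choose $R'\subseteq R$ of size $\min\{|R|,k-|S|\}$, containing as many vertices of $N(S)$ as possible. Then $W=S\cup R'$ has size $\min\{|A|,k\}\ge k/2$. Moreover,
$$
N(W)\cap V_2\subseteq Q_2\setminus S,\qquad N(W)\cap V_1=(N(S)\cap V_1)\setminus R'\,.
$$

We show that $|N(W)\cap V_1|\le|S\cap Q_2|$. If $R'$ contains $N(S)\cap R$, then $N(W)\cap V_1\subseteq N(A)\cap V_1$. By parts (b) and (c) of Proposition \ref{posa}, this set injects into $A\cap Q_2=S\cap Q_2$. Otherwise $R'\subseteq N(S)\cap V_1$ and
$$
|R'|=k-|S|>|S|\ge|S\cap Q_2|+|S\setminus Q|\,,
$$
so the bound follows from the second inequality in (\ref{sides}). Altogether, $t\le|N(W)|\le|Q_2|\le|Q_1|$. \hfill$\Box$

\section{Proof of Theorem \ref{th4}}\label{sect6}
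Every component of $G$ has more than $k$ vertices. Take $P,Q,R,Y_x$ as in the definition of branches, with
$$
m=\frac{2(\alpha+1)}{\alpha+4}\,k\le k\,.
$$
Note that $(\alpha+\gamma)m=\beta k$ and $(2+\alpha/2)m=(\alpha+1)k$. By Proposition \ref{close} it suffices to show that $|Q|\ge\beta k-1$.

Build up $A(P)$ from the empty set as follows. For each $x\in R$ in turn, add the branches at $x$ one at a time, and then add $x$. By Proposition \ref{branch}(a), every set $W$ arising in this process satisfies $N(W)\subseteq Q$. We claim that if $|W|\le k$, then
\begin{equation}\label{outside}
|W\setminus Q|\le(1-\gamma)|W|+\frac12\,.
\end{equation}

Let $S$ be the union of the branches added so far. Put $s=|S\cap Q|$, $p=|W\cap Q|$ and $e=|W\setminus Q|=|S\setminus Q|$. All these branches are at vertices of $W$, with at most one exceptional vertex. So Proposition \ref{branch}(b) and the expansion of $S$ give
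$$
\alpha(s+e)\le2s+\min\{p-s+1,\ e\}\,.
$$
If $\alpha\le1$, then $\gamma=\alpha/2$ and
$$
\alpha|W|\le\alpha(s+e)+(p-s)\le2p+1\,,
$$
which is (\ref{outside}). If $1\le\alpha\le2$, then $\gamma=1/(3-\alpha)\ge1/2$. Bounding the minimum by $(2-\alpha)(p-s+1)+(\alpha-1)e$, we get $e\le(2-\alpha)(p+1)$. Hence $e\le(1-\gamma)(|W|+1)$, and (\ref{outside}) follows again.

Similarly, a single branch $B$ satisfies $\alpha|B|\le2|B\cap Q|+1$. Since $|B|<m$, this gives $|B\setminus Q|\le(1-\alpha/2)m+1/2$.

Now let $W$ be the first set in the process with $|W|\ge m$. We have $|Q|\ge|N[W]|-|W\setminus Q|$. If $|W|\le k$, then by (\ref{outside}),
$$
|Q|\ge(\alpha+1)|W|-(1-\gamma)|W|-\frac12\ge\beta k-\frac12\,.
$$
If $|W|>k$, then $W$ contains a set of size $k$, so $|N[W]|\ge(\alpha+1)k$. The last step added either a branch or a vertex of $Q$ to a set of size less than $m$. Applying (\ref{outside}) to that set, we obtain
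$$
|Q|\ge(\alpha+1)k-(1-\gamma)m-\left(1-\frac\alpha2\right)m-1=\beta k-1\,,
$$
as required. \hfill$\Box$

\end{document}
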